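# The exact sampling rate–distortion function for joint sparsity pattern estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Gastpar gave non-matching bounds on the number of noisy Gaussian measurements needed to estimate the common support of $J$ sparse vectors. We determine the exact sampling rate, with a strong converse, for every diversity $J$, signal-to-noise ratio and distortion, and for every value distribution with finite second moment. For Gaussian values we also find the optimal diversity. With an explicit constant $C(\mathrm{snr})$, a small distortion $\alpha$ costs $(1+o(1))C(\mathrm{snr})\,k\log(1/\alpha)$ measurements, and exact recovery costs $(1+o(1))C(\mathrm{snr})\,k\log n$. A polynomial-time estimator attains both.

## 1. The problem and previous results

We use the model of [1]. The support $S$ is a uniform $k$-subset of $[n]$, with $k/n\to\kappa\in(0,1/2)$. Write $B_i=\mathbf 1\{i\in S\}$. The matrix $X=(X_1,\dots,X_J)\in\mathbb R^{n\times J}$ vanishes outside the rows in $S$. Its other entries are i.i.d. from a law $\nu$ with second moment $1$ and no atom at $0$. The data $D=(A_j,Y_j)_{j\le J}$ satisfy

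$$Y_j=\sqrt{\mathrm{snr}/k}\,A_jX_j+W_j\in\mathbb R^m,$$

where the entries of the $A_j$ and $W_j$ are independent standard Gaussians. The distortion is

$$d(S,\hat S)=k^{-1}\max(|S\setminus\hat S|,|\hat S\setminus S|).$$

For fixed $J$ and $m/n\to r>0$, the total sampling rate is $\rho=Jr$. Let $\rho^*(\alpha,J)$ be the infimum of the rates at which some estimator has $\mathbb P(d>\alpha)\to0$. Put $\gamma=\mathrm{snr}/\kappa$.

The best previous results that I know of are the following.

* **Distortion bounds.** Theorems 1 and 2 of [1] bound $\rho^*$ from above and below for $\nu=N(0,1)$. They give the order $\alpha^{-2/J}\log(1/\alpha)$ for fixed $J$ and the order $\log(1/\alpha)$ for well-chosen $J$, without sharp constants. The case $J=1$ is developed in [2].
* **Mutual information.** For $J=1$, the replica formulas for mutual information and mean squared error are proved in [3, 4]. For $J>1$, Zhu, Baron and Krzakala [5] derived them heuristically and conjectured that the derivation could be made rigorous.
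* **Posterior marginals.** Optimal support estimation depends on the law of the posterior inclusion probabilities, which those formulas do not give. For $J=1$, the optimal variable-selection tradeoff is derived heuristically in [6]. The rigorous description of marginals in [7] assumes a strongly log-concave prior, which excludes sparse priors.
* **Growing diversity.** Ramesh, Murthy and Tyagi [8] determine, up to constant factors, the diversity needed for exact recovery, including in regimes with $m<k$.

## 2. Results

Let $B\sim\mathrm{Bernoulli}(\kappa)$, $U\sim\nu^{\otimes J}$ and $Z\sim N(0,I_J)$ be independent. The *one-row channel* is $V_s=\sqrt s\,BU+Z$. Define

$$\varphi(s)=\tfrac2J I(BU;V_s),\qquad g(s)=\varphi(s)+s/\gamma,\qquad c(x)=x-1-\log x,$$

$$\alpha_J(s)=\kappa^{-1}\min_{\hat B}\max\{\mathbb P(B=1,\hat B=0),\ \mathbb P(B=0,\hat B=1)\}.$$

The minimum is over randomized tests based on $V_s$. Section 3 shows that $\alpha_J$ is a decreasing bijection from $(0,\infty)$ to $(0,1-\kappa)$. Let $s_\alpha$ solve $\alpha_J(s_\alpha)=\alpha$.

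**Theorem 1.** Fix $J,\kappa,\mathrm{snr},\nu$, and let $m/n\to r>0$.

(a) The mutual information satisfies
$$\frac2{nJ}I(X;D)\to\min_{s>0}\Big\{\varphi(s)+r\,c\Big(\frac s{r\gamma}\Big)\Big\}.$$

(b) For all but countably many $r$, the function $g(s)-r\log s$ has a unique minimizer $s$. Whenever it does, some estimator has $d\to\alpha_J(s)$ in probability, and every estimator has $d\ge\alpha_J(s)-o_P(1)$.

(c) For every $\alpha\in(0,1-\kappa)$,
$$\boxed{\ \rho^*(\alpha,J)=J\sup_{0<a<s_\alpha}\ \inf_{b>s_\alpha}\frac{g(b)-g(a)}{\log(b/a)}.\ }\tag{1}$$
At every rate below $\rho^*$, every estimator has $\mathbb P(d\le\alpha)\to0$.

For Gaussian values, with $Q_J$ the $\chi^2_J$ quantile function,

$$\varphi(s)=\kappa\log(1+s)+\tfrac2JI(B;V_s),\qquad s_\alpha=\frac{Q_J\big(1-\frac{\alpha\kappa}{1-\kappa}\big)}{Q_J(\alpha)}-1.\tag{2}$$

For the next two theorems, define

$$\beta(s)=\frac s{\mathrm{snr}}+\frac s{1+s},\qquad t_s=\frac{(1+s)\log(1+s)}s,\qquad \mathrm{Ch}(s)=\frac{c(t_s)}2,$$

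$$C(\mathrm{snr})=\min_{s>0}\frac{\beta(s)}{\mathrm{Ch}(s)}.$$

Here $\mathrm{Ch}(s)$ is the Chernoff information between $N(0,1)$ and $N(0,1+s)$. It behaves like $s^2/16$ at $0$ and like $\frac12\log s$ at infinity. Hence $\beta/\mathrm{Ch}$ diverges at both ends and has a minimizer $s^\circ$.

**Theorem 2.** Let $\nu=N(0,1)$.

(a) For fixed $J$, as $\alpha\to0$,
$$\rho^*(\alpha,J)\sim\frac{J\kappa}{\mathrm{snr}}\,\Gamma(1+J/2)^{-2/J}\,\alpha^{-2/J}\log(1/\alpha).$$

(b) Let $G(s)=2H(B|V_s)-J\kappa\log(1+1/s)$ and $G^*=\sup_sG(s)$. Suppose $G^*>0$, which holds if $2H(B)>J\kappa$. Then for every sufficiently small fixed $\alpha$, as $\mathrm{snr}\to\infty$,
$$\rho^*(\alpha,J)=J\kappa+\frac{G^*+o(1)}{\log\mathrm{snr}}.$$

(c) As $\alpha\to0$,
$$\inf_J\rho^*(\alpha,J)\sim\kappa\,C(\mathrm{snr})\log(1/\alpha).$$
This is attained in polynomial time with $m/k\to\beta(s^\circ)$ and $J\sim\log(1/\alpha)/\mathrm{Ch}(s^\circ)$.

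**Theorem 3.** Let $\nu=N(0,1)$ and $\varepsilon>0$, and allow $J$ to depend on $n$. In (a) and (b), assume $m/k\to\beta(s)$ for some $s>0$.

(a) There are a constant $J_0$ and a polynomial-time estimator with $\mathbb P(d\le e^{-J(\mathrm{Ch}(s)-\varepsilon)})\to1$ whenever $J_0\le J\le n$.

(b) If $J\to\infty$ and $\limsup J\,\mathrm{Ch}(s)/\log n<1$, every estimator has $\mathbb P(d\ge e^{-J(\mathrm{Ch}(s)+\varepsilon)})\to1$.

(c) For suitable $m,J$ with $mJ\le(1+\varepsilon)C(\mathrm{snr})k\log n$, a polynomial-time estimator has $\mathbb P(\hat S=S)\to1$. For all sequences $m,J$ with $mJ\le(1-\varepsilon)C(\mathrm{snr})k\log n$, every estimator has $\mathbb P(\hat S=S)\to0$.

**What is new.** Formula (1) replaces the two main bounds of [1] by an equality. Theorem 2 gives sharp constants for Theorems 4–6 of [1]. For $J=1$, Theorem 1(a) is the known formula of [3, 4]. To my knowledge, the other statements have not been proved before. The estimator in Theorem 1 is not claimed to be efficient.

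**Methods and credit.** The proof of Theorem 1(a) combines the one-measurement increments of Reeves and Pfister [3] with a discrete form of the adaptive interpolation of Barbier and Macris [9]. Part (b) uses the cavity method; see [7, 10] for related approaches to marginals. The algorithm refines a rough estimate by coordinatewise tests, a strategy used for sparse regression in [11].

Below, $K$ denotes constants independent of $n$, and "whp" means with probability tending to one.

## 3. Preliminaries

We use these standard facts.

* **I-MMSE [12].** For square-integrable $T$, the derivative of $I(T;\sqrt\lambda T+Z|D)$ in $\lambda$ is half the minimum mean squared error, which is nonincreasing in $\lambda$.
* **Gaussian $L^1$ Poincaré inequality.** $\mathbb E|f(Z)-\mathbb Ef(Z)|\le\sqrt{\pi/2}\,\mathbb E|\nabla f(Z)|$.
* **Gaussian matrix norms.** If $A$ is standard Gaussian with $N$ columns and $\|M\|\le1$, then
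$$\mathbb P(\|MA\|>\|M\|_F+\sqrt N+t)\le e^{-t^2/2}.\tag{3}$$

**The one-row test.** Let $f_b$ be the density of $V_s$ given $B=b$, and let $q(v)=\mathbb P(B=1|V_s=v)$. For $s>0$, the ratio $f_1/f_0$ is real-analytic and nonconstant, so $q=q(V_s)$ has no atoms. We can therefore choose $\theta\in(0,1)$ with $\mathbb P(B=1,q\le\theta)=\mathbb P(B=0,q>\theta)$.

The test $\mathbf 1\{q>\theta\}$ is the almost surely unique minimizer of
$$(1-\theta)\mathbb P(B=1,\hat B=0)+\theta\,\mathbb P(B=0,\hat B=1).$$
Its two errors are equal, so it is also the unique test attaining $\alpha_J(s)$. Moreover,

$$\kappa\alpha_J(s)=\mathbb E\min\{(1-\theta)q,\ \theta(1-q)\}.\tag{4}$$

For $s'>s$, we can simulate $V_s$ from $V_{s'}$ by scaling and adding Gaussian noise. The optimal test at $s$ then becomes a test at $s'$ whose acceptance probability always lies in $(0,1)$. By uniqueness it is suboptimal, so $\alpha_J$ is strictly decreasing. It is continuous because $f_1$ is $L^1$-continuous in $s$. Its limits at $0$ and $\infty$ are $1-\kappa$ and $0$.

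**Two reductions.**

*Simulation.* If $\|H\|^2\le\sigma$, the observation $Hx+Z'$ can be simulated from $V=\sqrt\sigma x+Z$ as $HV/\sqrt\sigma+N(0,I-HH^\top/\sigma)$.

*Erasure.* Put $p=\int\min(f_0,f_1)$, and write $f_b=pf_*+(1-p)\tilde f_b$ with $f_*=\min(f_0,f_1)/p$. We may then generate $\sqrt sX+Z$ as follows. Each row is *erased* with probability $p$, independently of $S$ and of the other rows. An erased row is drawn from $f_*$, and an unerased row $i$ from $\tilde f_{B_i}$.

## 4. Concentration and projections

In Sections 4–6, $J$ is fixed. Consider the extended model that observes $\ell\times n$ Gaussian matrices $A_j$ together with

$$\sqrt{\lambda_j/n}\,A_jX_j+W_j,\qquad\sqrt{h_j}\,X_j+Z_j\qquad(j\le J),\tag{5}$$

where $\ell\le Kn$ and $0\le\lambda_j,h_j\le K$. Write (5) as $\Phi X+N$, with $N$ standard Gaussian, and again call the data $D$. Brackets $\langle\cdot\rangle$ denote posterior averages. With $P$ the prior of $X$ and $N_x=N+\Phi(X-x)$, the information density is

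$$\imath=-\log\int e^{-|N_x|^2/2+|N|^2/2}\,P(dx).$$

**Lemma 4.** Uniformly over these parameters, $\mathbb E|\imath-\mathbb E\imath|=o(n)$.

*Proof.* Differentiation gives
$$\nabla_N\imath=\langle N_x\rangle-N,\qquad|\nabla_A\imath|\le Kn^{-1/2}\langle|N_x||X-x|\rangle,\qquad\nabla_X\imath=\Phi^\top\langle N_x\rangle.$$
By Bayes' rule, $\mathbb E\langle|N_x|^2\rangle=\mathbb E|N|^2$ and $\mathbb E\langle|X-x|^2\rangle\le4\mathbb E|X|^2$. Both are $O(n)$. Put $M(X)=\mathbb E[\imath|X]$. The Poincaré inequality, applied conditionally on $X$, gives $\mathbb E|\imath-M(X)|=O(\sqrt n)$.

The posterior reweights $P$ by a decreasing function of $|N_x|$, so $\langle|N_x|^2\rangle\le\int|N_x|^2P(dx)$. Since $\mathbb E\|\Phi\|^2=O(1)$, it follows that $|\nabla M(X)|\le K(\sqrt n+|X|)$ on all of $\mathbb R^{n\times J}$.

The function $M$ is invariant under row permutations $\pi$. For an independent copy $\tilde X$, Cauchy–Schwarz therefore gives
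$$\mathbb E|M(X)-M(\tilde X)|\le K\sqrt n\,\big(\mathbb E\min_\pi|X-\pi\tilde X|^2\big)^{1/2}.$$
This is $o(n)$, because the expected squared Wasserstein-2 distance between $\nu^{\otimes J}$ and the empirical law of $k$ samples from it tends to zero. ∎

For a random vector $T$, write $\bar T=T-\mathbb E[T|D]$. Let $\bar T'$ be a conditionally independent copy of $\bar T$ given $D$.

**Lemma 5.** Let $T=X_j$ or $T=A_jX_j/\sqrt n$. Let $v(u)$ be the minimum mean squared error of $T$ after $h_j$, or respectively $\lambda_j$, is increased by $u$. For each fixed $\delta\in(0,1]$, uniformly over the parameters,

$$\frac{\mathbb E\big||\bar T|^2-v(0)\big|+\mathbb E|\bar T\cdot\bar T'|}n\le K\sqrt{\frac{v(0)-v(\delta)}n}+o(1).$$

The constant $K$ does not depend on $\delta$.

*Proof.* Put $\Delta=v(0)-v(\delta)$, and note that $v(0)=O(n)$. Increasing the parameter by $u$ is equivalent to also observing $O_t=tT+b_t$ for $t\le u$, where $b$ is an independent Brownian motion. Let $\mu_u$ be the resulting posterior mean of $T$. The information density increases between $0$ and $\delta$ by
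$$\iota=T\cdot O_\delta-\tfrac\delta2|T|^2-\log\int e^{y\cdot O_\delta-\delta|y|^2/2}\,\mathbb P(T\in dy|D).$$
By Itô's formula, the logarithm equals $\int_0^\delta\mu_u\cdot dO_u-\frac12\int_0^\delta|\mu_u|^2du$. This gives the pointwise identity of [13]:
$$\iota=\tfrac12\int_0^\delta|T-\mu_u|^2du+\int_0^\delta(T-\mu_u)\cdot db_u.$$
Since $\mathbb E|\mu_u-\mu_0|^2\le\Delta$, Cauchy–Schwarz and the Itô isometry give
$$\mathbb E\big||\bar T|^2-2\iota/\delta\big|\le2\sqrt{\Delta v(0)}+2\sqrt{v(0)/\delta}.$$
Lemma 4 gives $\mathbb E|\iota-\mathbb E\iota|=o(n)$. This bounds the first term of the lemma.

Next let $\Sigma=\mathrm{Cov}(T|D)$. Given $D$, the best affine estimator from $O_\delta$ has error $\operatorname{tr}\Sigma(I+\delta\Sigma)^{-1}\le\operatorname{tr}\Sigma-\|\Sigma\|+1/\delta$. Hence $\mathbb E\|\Sigma\|\le\Delta+1/\delta$, and
$$\mathbb E|\bar T\cdot\bar T'|\le\mathbb E\sqrt{\operatorname{tr}\Sigma^2}\le\sqrt{v(0)(\Delta+1/\delta)}.\qquad∎$$

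The next lemma is the projection principle of Diaconis and Freedman [14].

**Lemma 6.** Suppose that $|\bar T_j|^2/n\to v$ and $\bar T_j\cdot\bar T_j'/n\to0$ in probability for each $j\le J$. Let $a_1,\dots,a_J$ be fresh independent standard Gaussian vectors. Then the law of $(a_j\cdot\bar T_j/\sqrt n)_{j\le J}$ given $(D,a)$ converges weakly, in probability, to $N(0,vI_J)$.

*Proof.* Its characteristic function $\psi$ satisfies
$$\mathbb E\psi(t)=\mathbb Ee^{-\sum_jt_j^2|\bar T_j|^2/(2n)}\to e^{-v|t|^2/2},$$
$$\mathbb E|\psi(t)|^2=\mathbb Ee^{-\sum_jt_j^2|\bar T_j-\bar T_j'|^2/(2n)}\to e^{-v|t|^2}.$$
So $\psi(t)\to e^{-v|t|^2/2}$ in $L^2$ for every $t$. ∎

## 5. Proof of Theorem 1(a)

In (5), take all $h_j=h$ and all $\lambda_j=\lambda$, where $\lambda=\mathrm{snr}\cdot n/k\to\gamma$. Put
$$F(\ell,h)=\tfrac2{nJ}I(X;D),\qquad e(\ell,h)=\partial_hF(\ell,h).$$
By I-MMSE and symmetry, $e=\mathbb E|\bar X_j|^2/n\in[0,1]$ for every $j$, and $e$ is nonincreasing in $h$.

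**The endpoint.** When $\ell=0$, $I(X;D)$ equals $n$ times the information in one row, minus the relative entropy between the law of the observed rows and the product of their marginals. By data processing, this correction is at most $nH(B_1)-\log\binom nk\le\log(n+1)$. Hence $F(0,h)\to\varphi(h)$, locally uniformly because these functions are 1-Lipschitz.

**Adding one measurement to each vector.** Put
$$\mathcal I(\ell,h)=n[F(\ell+1,h)-F(\ell,h)],\qquad\Delta(\ell,h)=e(\ell,h)-e(\ell,h+\delta).$$
Then $\frac J2\mathcal I$ is the mutual information, given $(D,a)$, between $(\sqrt{\lambda/n}\,a_j\cdot\bar X_j)_j$ and its sum with standard Gaussian noise. The Gaussian maximum-entropy bound gives

$$0\le\mathcal I\le\log(1+\lambda e).\tag{6}$$

Conversely, for each $\eta>0$ there is $\zeta>0$ with the following property. For each fixed $\delta\in(0,1]$ and all large $n$, uniformly in $\ell<m$ and $h\le K$,

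$$\Delta\le\zeta\quad\Longrightarrow\quad\mathcal I\ge\log(1+\lambda e)-\eta.\tag{7}$$

To see this, note that increasing only $h_j$ by $\delta$ lowers the error of $X_j$ by at most $n\Delta$. If (7) failed, Lemma 5 would give a sequence of counterexamples with $e\to v$ that satisfies the hypotheses of Lemma 6. Mutual information is lower semicontinuous under weak convergence. Fatou's lemma would then give $\liminf\mathcal I\ge\log(1+\gamma v)$, a contradiction.

**Choosing a path.** Fix an integer $L$ and put $\delta=L^{-2}$. Given bounded, positive, nondecreasing functions $\sigma_\ell(\cdot)$, run the backward recursion
$$h^{\ell}=h^{\ell+1}+\sigma_\ell(h^{\ell+1})/n$$
from each of the $L$ endpoints $h^m\in\{0,\delta,\dots,(L-1)\delta\}$. These paths stay at least $\delta$ apart. For each $\ell$, the sum of $\Delta(\ell,h^{\ell+1})$ over the paths is therefore at most $1$. So some path satisfies

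$$\frac1m\sum_{\ell<m}\Delta(\ell,h^{\ell+1})\le\frac1L,\qquad0\le F(m,h^m)-F(m,0)\le\frac1L.\tag{8}$$

On this path, write $e_\ell,\Delta_\ell,\mathcal I_\ell,\sigma_\ell$ for the values at $(\ell,h^{\ell+1})$. For large $n$ we have $\sigma_\ell/n\le\delta$, and monotonicity of $e$ gives

$$\mathcal I_\ell-\sigma_\ell e_\ell\le n[F(\ell+1,h^{\ell+1})-F(\ell,h^\ell)]\le\mathcal I_\ell-\sigma_\ell e_\ell+\sigma_\ell\Delta_\ell.\tag{9}$$

We also use the elementary inequality

$$\log(1+\lambda e)-\sigma e\le c(\sigma/\lambda),\quad\text{with equality at }\sigma=\frac\lambda{1+\lambda e}.\tag{10}$$

**Upper bound.** Fix $s>0$ and take $\sigma_\ell\equiv ns/m$. Summing (9) and using (6), (8) and (10) gives
$$F(m,0)\le F(0,s)+\frac mn\,c\Big(\frac{ns}{m\lambda}\Big)+\frac KL.$$
Let $n\to\infty$ and then $L\to\infty$.

**Lower bound.** Take $\sigma_\ell(h)=\lambda/(1+\lambda e(\ell,h))$, which is nondecreasing in $h$. The numbers $s_n=\frac1n\sum_\ell\sigma_\ell$ stay in a compact subset of $(0,\infty)$. By (8), inequality (7) applies to all but a fraction $1/(\zeta L)$ of the steps. Summing (9), and using equality in (10) and convexity of $c$, gives
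$$F(m,0)\ge F(0,s_n)+\frac mn\,c\Big(\frac{ns_n}{m\lambda}\Big)-K\Big(\eta+\frac1{\zeta L}+\frac1L\Big).$$
Let $n\to\infty$, then $L\to\infty$, then $\eta\to0$. ∎

## 6. Proof of Theorem 1(b) and (c)

The function $g(s)-r\log s$ diverges at $0$ and $\infty$, so it has minimizers. Each satisfies $sg'(s)=r$. Let $s,s'$ be minimizers for $r<r'$. Adding their optimality inequalities gives $s\le s'$, and stationarity excludes equality. So minimizers increase strictly with $r$, and they are unique for all but countably many $r$.

In Steps 1–4, fix an $r$ with a unique minimizer $s$.

### Step 1: the posterior of the noise

Regard $F(m,0)$ as a concave function $F_n(\lambda)$. Section 5 applies to every $\lambda>0$ and gives
$$F_n(\lambda)\to\min_{u>0}\{\varphi(u)+u/\lambda-r\log u\}+r\log(r\lambda)-r.$$
Because the minimizer at $\lambda=\gamma$ is unique, the limit is differentiable there, with derivative $r/\gamma-s/\gamma^2$. For any $\lambda_n\to\gamma$, concavity implies
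$$F_n'(\lambda_n)\to\frac r\gamma-\frac s{\gamma^2},\qquad\lim_{\delta\downarrow0}\limsup_n\,[F_n'(\lambda_n)-F_n'(\lambda_n+\delta)]=0.$$
By I-MMSE, $nF_n'$ is the minimum mean squared error of $T_j=A_jX_j/\sqrt n$. Increasing only $\lambda_j$ lowers this error by no more than increasing all of them does.

Now apply Lemma 5, using $\bar W_j=-\sqrt{\lambda_n}\,\bar T_j$. With $\hat W_j=\mathbb E[W_j|D]$, we obtain the $L^1$ limits

$$\frac{|\bar W_j|^2}n\to r-\frac s\gamma,\qquad\frac{\bar W_j\cdot\bar W_j'}n\to0,\qquad\frac{|\hat W_j|^2}n\to\frac s\gamma.\tag{11}$$

The last limit follows from $|\hat W_j|^2=\mathbb E[|W_j|^2-|\bar W_j|^2\mid D]$.

### Step 2: removing the constraint on the support size

Let $\mathsf P_x$ be the law of $D$ given that the first two rows of $X$ equal $x\in\mathbb R^{2\times J}$. The other $n-2$ rows then contain $k-b$ nonzero rows, for some $b\le2$. Define $\mathsf Q_x$ in the same way, but with $k$ nonzero rows among those $n-2$. We claim that

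$$\sup_x\|\mathsf P_x-\mathsf Q_x\|_{\rm TV}\to0.\tag{12}$$

The scaled measurement matrices have squared norm at most $K$ whp. By the simulation reduction, it suffices to compare the laws of $\sqrt KX+Z$ on the last $n-2$ rows.

Use the erasure representation. Given the numbers of unerased nonzero rows and unerased zero rows, the law of the array does not depend on $b$. These numbers are independent, with laws $\mathrm{Bin}(k-b,1-p)$ and $\mathrm{Bin}(n-2-k+b,1-p)$, for a fixed $p\in(0,1)$. Changing $b$ changes these laws by $o(1)$ in total variation. This proves (12).

### Step 3: two rows decouple

Let $a_{ij}$ be column $i$ of $A_j$, for $i=1,2$. Under $\mathsf Q_0$, these columns are independent of everything else. The remaining data form an instance of our model with $n-2$ columns, so (11) holds under $\mathsf Q_0$. Define the statistics
$$V_{ij}=a_{ij}\cdot\hat W_j/|\hat W_j|,$$
where $\hat W_j$ is computed in that instance. Use a fixed unit vector if $\hat W_j=0$. Under $\mathsf Q_0$, the $V_{ij}$ are independent standard Gaussians.

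Fix $x$ and put $u_j=\sqrt{\mathrm{snr}/k}\sum_{i\le2}x_{ij}a_{ij}$. Passing from $\mathsf Q_0$ to $\mathsf Q_x$ shifts $Y$ by $u$. Hence
$$\Lambda_x:=\frac{d\mathsf Q_x}{d\mathsf Q_0}=e^{u\cdot\hat W-|u|^2/2}\ \mathbb E_{\mathsf Q_0}\big[e^{u\cdot\bar W}\,\big|\,D\big].$$
Under $\mathsf Q_0$ we have three limits:

* $|u|^2\to\gamma r|x|^2$ in probability.
* $u\cdot\hat W=\sqrt s\,x\cdot V+o_P(1)$, by (11).
* The law of $u\cdot\bar W$ given $D$ tends to $N(0,(\gamma r-s)|x|^2)$, by (11) and Lemma 6.

Truncating the exponential in the conditional expectation therefore gives
$$\Lambda_x\ge\Lambda_x^0-o_P(1),\qquad\Lambda_x^0=e^{\sqrt s\,x\cdot V-s|x|^2/2}.$$
Both variables are nonnegative with mean $1$, and the law of $\Lambda_x^0$ does not depend on $n$. By uniform integrability,
$$\mathbb E_{\mathsf Q_0}|\Lambda_x-\Lambda_x^0|=2\,\mathbb E_{\mathsf Q_0}(\Lambda_x^0-\Lambda_x)_+\to0.$$

Let $\Pi$ be the law of $BU$. The prior of the first two rows tends to $\Pi^{\otimes2}$ in total variation. By (12) and dominated convergence, their joint law with $D$ is within $o(1)$ in total variation of
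$$\Pi^{\otimes2}(dx)\,\Lambda_x^0\,\mathsf Q_0(dD).$$
Under this law, $V$ consists of two independent uses of the one-row channel, and $V$ is sufficient for $x$.

If two joint laws are within $\epsilon$ in total variation, their conditional laws given $D$ are within $2\epsilon$ on average. So in the original model, with $\pi_i=\mathbb P(i\in S|D)$,

$$\big((B_1,\pi_1),(B_2,\pi_2)\big)\Rightarrow\mathrm{Law}(B,q(V_s))^{\otimes2},\qquad\mathbb E|\mathrm{Cov}(B_1,B_2|D)|\to0.\tag{13}$$

### Step 4: the optimal distortion

By (13), exchangeability and Chebyshev's inequality, the empirical law of $(B_i,\pi_i)_{i\le n}$ converges in probability to the law of $(B,q(V_s))$. Since $q(V_s)$ has no atoms, the estimator $\hat S=\{i:\pi_i>\theta\}$ has $d\to\alpha_J(s)$.

Now take any estimator, and include its random seed in $D$. Put
$$\mathcal L=(1-\theta)|S\setminus\hat S|+\theta|\hat S\setminus S|\le kd.$$
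Then $\mathcal L-\mathbb E[\mathcal L|D]=\sum_iw_i(B_i-\pi_i)$, with $D$-measurable weights $|w_i|\le1$. Its second moment is $o(n^2)$ by (13). Also, by (4),
$$\mathbb E[\mathcal L|D]\ge\sum_i\min\{(1-\theta)\pi_i,\ \theta(1-\pi_i)\}=n\kappa\alpha_J(s)+o_P(n).$$
This proves (b).

### Step 5: the rate–distortion function

Let $Jr^*$ be the right side of (1).

If $r<r^*$, some $a<s_\alpha$ gives a strictly smaller value of $g-r\log$ than every $b\ge s_\alpha$. So all minimizers are below $s_\alpha$.

If $r>r^*$, every $a<s_\alpha$ is beaten by some $b>s_\alpha$. So all minimizers are at least $s_\alpha$. Since minimizers increase strictly with $r$, they in fact exceed $s_\alpha$.

In either case, choose $r'$ strictly between $r$ and $r^*$ with a unique minimizer. Add or discard measurements to reach $r'$, and apply (b). This proves (c). ∎

## 7. Proof of Theorem 3

From now on $\nu=N(0,1)$. The densities $f_0$ and $f_1$ cross at $|v|^2=Jt_s$, and $c(t_s)=c(t_s/(1+s))$. Put $p_J(s)=\int\min(f_0,f_1)$. Then

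$$p_J(s)\ge\tfrac12e^{-2J\,\mathrm{Ch}(s)},\qquad p_J(s)=e^{-J(\mathrm{Ch}(s)+o(1))}\quad(s\text{ fixed},\ J\to\infty).\tag{14}$$

The first bound follows from $p_J\ge\frac12(\int\sqrt{f_0f_1})^2$. The second is Chernoff's theorem.

### Trace estimates

Fix one block $j$ and omit its index. Let $c_i$ be the columns of $\sqrt{\mathrm{snr}/k}\,A$. For $\Omega\subseteq[n]$, put
$$\Sigma_\Omega=I+\sum_{i\in\Omega}c_ic_i^\top,\qquad\tau_\Omega=\frac{\mathrm{snr}}k\operatorname{tr}\Sigma_\Omega^{-1}.$$
A rank-one update changes the trace of the inverse by at most $1$, so

$$|\tau_\Omega-\tau_{\Omega'}|\le\mathrm{snr}\,|\Omega\triangle\Omega'|/k.\tag{15}$$

Assume $m/k\to\beta(s)$ and $J\le n$. By (3), the scaled matrices of all blocks have bounded norm whp. If $H$ is independent of $c_i$ and has bounded norm, Bernstein's inequality for Gaussian quadratic forms gives

$$\big|c_i^\top Hc_i-\tfrac{\mathrm{snr}}k\operatorname{tr}H\big|\le n^{-1/4}\tag{16}$$

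except with probability $2e^{-\sqrt n/K}$. Each use of (16) below therefore holds whp for all indices and blocks simultaneously.

Put $q_i=c_i^\top\Sigma_{S\setminus i}^{-1}c_i$, which equals $\tau_S+o(1)$ by (15) and (16). The Sherman–Morrison formula gives
$$m=\operatorname{tr}(\Sigma_S^{-1}\Sigma_S)=\frac{k\tau_S}{\mathrm{snr}}+\sum_{i\in S}\frac{q_i}{1+q_i}.$$
Thus $\beta(\tau_S)=\beta(s)+o(1)$. Since $\beta'\ge1/\mathrm{snr}$, whp in all blocks,

$$\tau_S=s+o(1).\tag{17}$$

### Part (a): the algorithm

Let $\Omega$ be a guess for $S$ that is independent of the block given $S$. Compute
$$T_i=c_i^\top\Sigma_{\Omega\setminus i}^{-1}Y.$$
Given $(S,\Omega,A)$, we have $Y\sim N(0,\Sigma_S)$. So $T=(T_i)$ is a centered Gaussian vector, with

$$\operatorname{Var}T_i=c_i^\top\Sigma_{\Omega\setminus i}^{-1}\Sigma_{S\setminus i}\Sigma_{\Omega\setminus i}^{-1}c_i+B_i\big(c_i^\top\Sigma_{\Omega\setminus i}^{-1}c_i\big)^2.\tag{18}$$

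Its covariance matrix has bounded norm whp, because $T_i$ is a bounded multiple of $c_i^\top\Sigma_\Omega^{-1}Y$ by Sherman–Morrison. We use (15)–(18) in two cases.

1. If $\Omega=\emptyset$, then $\operatorname{Var}T_i=v_0(1+B_i\sigma_0)+o(1)$, where $v_0=\mathrm{snr}\,\beta(s)(1+\mathrm{snr})$ and $\sigma_0=\mathrm{snr}\,\beta(s)/(1+\mathrm{snr})$.
2. If $|\Omega\triangle S|\le\eta k$, then $\operatorname{Var}T_i=s(1+B_is)+O(\eta)+o(1)$. Here we use that $\Sigma_{S\setminus i}-\Sigma_{\Omega\setminus i}$ has rank at most $\eta k$ and bounded norm.

*Thresholding.* Suppose that in $J'$ blocks all these variances lie within a factor $1\pm\zeta$ of $v(1+B_i\sigma)$. Select $i$ when $\sum_jT_{ij}^2>vJ't_\sigma$. Given $\epsilon>0$, take $\zeta$ small. The blocks are conditionally independent, so the chi-square Chernoff bounds show that each index is misclassified with probability at most $e^{-J'(\mathrm{Ch}(\sigma)-\epsilon/2)}$. It follows that whp

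$$\#\{\text{errors}\}\le ne^{-J'(\mathrm{Ch}(\sigma)-\epsilon)}.\tag{19}$$

If $J'\to\infty$, this is Markov's inequality. If $J'$ is fixed, the covariance bound gives $\sum_{i,l}\mathrm{Cov}(T_i,T_l)^2=O(n)$ in each block. All but $o(n^2)$ pairs of decisions are then asymptotically independent, and Chebyshev's inequality gives (19). Other sequences $J'$ reduce to these two cases by passing to subsequences.

*The estimator.* Choose $\eta$ small enough that (19) applies in case 2 with $\epsilon=\varepsilon/2$.

First threshold $J_1$ blocks, using $\Omega=\emptyset$ and $(v,\sigma)=(v_0,\sigma_0)$. For a large enough constant $J_1$, (19) shows that the output $\Omega$ has $|\Omega\triangle S|\le\eta k$ whp.

Then threshold the remaining $J-J_1$ blocks, using this $\Omega$ and $(v,\sigma)=(s,s)$. By (19), whp
$$d\le\frac nk\,e^{-(J-J_1)(\mathrm{Ch}(s)-\varepsilon/2)}\le e^{-J(\mathrm{Ch}(s)-\varepsilon)}$$
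once $J$ exceeds a constant $J_0$. The estimator only solves linear systems and compares with thresholds, so it runs in polynomial time. ∎

### A converse lemma

**Lemma 7.** Let $m,J,N,\sigma$ depend on $n$. In each block put $H=\Sigma_{S\setminus[N]}^{-1/2}(c_1,\dots,c_N)$. Suppose that whp $\|H\|^2\le\sigma$ in all blocks, and that $Np_J(\sigma)\to\infty$. Then every estimator has $|\hat S\triangle S|\ge\kappa Np_J(\sigma)/2$ whp.

*Proof.* Reveal $S\setminus[N]$. In each block, the noise and the rows outside $[N]$ together form Gaussian noise with known covariance $\Sigma_{S\setminus[N]}$. After whitening, the block is $HX_{[N],j}+Z_j$. By the simulation reduction, we may instead give the estimator $\sqrt\sigma X_{[N]}+Z$.

Use the erasure representation, and also reveal the erased set $\mathcal E\subseteq[N]$ and $S\setminus\mathcal E$. In probability, $|\mathcal E|/(Np_J(\sigma))\to1$ and $|S\cap\mathcal E|/|\mathcal E|\to\kappa$.

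Given all this information, $S\cap\mathcal E$ is uniform among the subsets of $\mathcal E$ of its size. Since $\kappa<1/2$, the number of errors in $\mathcal E$ has conditional mean at least $(\kappa-o_P(1))|\mathcal E|$. Its conditional variance is $O(|\mathcal E|)$, by the hypergeometric variance formula. Chebyshev's inequality finishes the proof. ∎

### Part (b)

Fix $\sigma>s$ so close to $s$ that $\mathrm{Ch}(\sigma)<\mathrm{Ch}(s)+\varepsilon$ and $\limsup J\,\mathrm{Ch}(\sigma)/\log n<1$. Take $N=\lfloor\eta n\rfloor$. By (3), whp in all blocks,
$$\|H\|\le\sqrt{\tau_{S\setminus[N]}}+2\sqrt{\mathrm{snr}\,N/k}.$$
By (15) and (17), this is at most $\sqrt\sigma$ if $\eta$ is a small constant. By (14), $Np_J(\sigma)\to\infty$. Lemma 7 then gives, whp,
$$d\ge\frac{|\hat S\triangle S|}{2k}\ge\frac\eta5\,p_J(\sigma)\ge e^{-J(\mathrm{Ch}(s)+\varepsilon)}.\qquad∎$$

### Part (c)

For achievability, take $m/k\to\beta(s^\circ)$ and $J\sim(1+\varepsilon/2)\log n/\mathrm{Ch}(s^\circ)$. Part (a), with a small enough tolerance, gives $d<1/k$ whp. This means $\hat S=S$.

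For the converse, pass to a subsequence on which $m/k$ converges in $[0,\infty]$.

If the limit is finite and positive, it equals $\beta(s)$ for some $s$. The definition of $C(\mathrm{snr})$ gives $J\,\mathrm{Ch}(s)\le(1-\varepsilon+o(1))\log n$. Add $o(\log n)$ blocks if needed so that $J\to\infty$, and apply (b).

If the limit is $0$ or $\infty$, take $N=\lceil n^{1/4}\rceil$ and $\sigma=9\,\mathrm{snr}\max(m,N)/k$. Since $J=O(n\log n)$, (3) gives $\|H\|^2\le\sigma$ in all blocks whp. There are two cases.

* If $m\ge N$, then $J\,\mathrm{Ch}(\sigma)=O(\log n)\,\mathrm{Ch}(\sigma)/\sigma=o(\log n)$, because $\sigma$ tends to $0$ or $\infty$.
* If $m<N$, then $J\,\mathrm{Ch}(\sigma)=O(n\log n\cdot n^{-3/2})=o(1)$.

In both cases (14) gives $Np_J(\sigma)\to\infty$, and Lemma 7 applies. ∎

## 8. Proof of Theorem 2

The quotient in (1) is the average of $sg'(s)$ over $[a,b]$ with respect to $ds/s$. The derivative $\varphi'(s)$ is the minimum mean squared error per coordinate. It is at least $\kappa/(1+s)$, by revealing $B$, and at most $1/s$. Hence $\kappa\beta(s)\le sg'(s)\le s/\gamma+1$. Both bounds are increasing, so

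$$J\kappa\beta(s_\alpha)\le\rho^*(\alpha,J)\le J(s_\alpha/\gamma+1).\tag{20}$$

**Part (a).** As $\alpha\to0$, (20) gives $\rho^*\sim Js_\alpha/\gamma$. Substitute into (2) the standard asymptotics
$$Q_J(x)\sim2\big(\Gamma(1+J/2)\,x\big)^{2/J},\qquad Q_J(1-x)\sim2\log(1/x)\qquad(x\to0).$$

**Part (b).** The function $G$ is continuous. It tends to $-\infty$ at $0$ and to $0$ at infinity. Since $I(B;V_1)\le\kappa\,\mathrm{KL}(f_1\|f_0)=J\kappa(1-\log2)/2$, we have $G(1)\ge2H(B)-J\kappa$. This proves the stated sufficient condition for $G^*>0$.

Take $\alpha$ so small that $G_+:=\sup_{s\ge s_\alpha}G(s)<G^*$. Put $\rho=J\kappa+z/\log\gamma$, with $z>0$ fixed. By (2),
$$\Theta(s):=J\big(g(s)-r\log s\big)-2H(B)=-G(s)+\frac{Js}\gamma-\frac{z\log s}{\log\gamma}.$$
As $\gamma\to\infty$,
$$\min_{s\le s_\alpha}\Theta\to-G^*,\qquad\min_{s\ge s_\alpha}\Theta\to-\max(z,G_+).$$
The first limit follows from pointwise convergence and the bound $\Theta\ge-G-z\log s_\alpha/\log\gamma$ on $(0,s_\alpha]$.

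For the second limit, the upper bound follows by evaluating at fixed $s$ and at $s=\gamma/\log\gamma$. For the lower bound, $\Theta\to-G$ uniformly on compact sets. For large $s$, $G(s)$ is small, and $Js/\gamma-z\log s/\log\gamma\ge-z$ once $\log\gamma\ge z/J$.

Thus the minimizers eventually lie above $s_\alpha$ if $z>G^*$, and below it if $z<G^*$. Step 5 of Section 6 and $\log\gamma\sim\log\mathrm{snr}$ give the result.

**Part (c).** The upper bound is Theorem 3(a) with $s=s^\circ$ and $J=\lceil\log(1/\alpha)/(\mathrm{Ch}(s^\circ)-\varepsilon)\rceil$, for arbitrarily small $\varepsilon$.

For the lower bound, let $\alpha\to0$ with $J=J(\alpha)$ and $\rho^*(\alpha,J)=O(\log(1/\alpha))$. The two conditional error probabilities of any test sum to at least $p_J(s)$. For the optimal test, both are at most $\alpha_J(s)$, since $\kappa<1/2$. Hence $\alpha_J(s)\ge p_J(s)/2$, and (14) gives
$$\log(1/\alpha)\le2J\,\mathrm{Ch}(s_\alpha)+\log4.$$
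Together with (20), this shows that $\beta(s_\alpha)/\mathrm{Ch}(s_\alpha)$ is bounded. We may therefore pass to a subsequence with $s_\alpha\to s_\infty\in(0,\infty)$, and then $J\to\infty$.

For every $s'>s_\infty$, eventually $\alpha\ge\alpha_J(s')\ge e^{-J(\mathrm{Ch}(s')+o(1))}$. So $J\ge(1-o(1))\log(1/\alpha)/\mathrm{Ch}(s_\infty)$. By (20),
$$\liminf\frac{\rho^*(\alpha,J)}{\log(1/\alpha)}\ge\frac{\kappa\beta(s_\infty)}{\mathrm{Ch}(s_\infty)}\ge\kappa\,C(\mathrm{snr}).\qquad∎$$

**Remark.** Theorem 4(b) of [1] states a high-SNR lower bound with coefficient $2R(\kappa,\alpha)$, where $R(\kappa,\alpha)\to H(B)$ as $\alpha\to0$. Since $G^*<2H(B)$, that coefficient cannot hold as printed for small $\alpha$. Theorem 2(b) gives the correct one.
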